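\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\me}{\widetilde{\alpha}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Rational singularities of jet schemes}
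\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the minimal exponent of a hypersurface in a smooth complex
$N$-fold is larger than $4+\sqrt{2N}$, then all of its jet schemes have rational
singularities. Asymptotically, the bound is within a factor $\sqrt2$ of the best
possible one. This follows from an irreducibility criterion for the schemes of
jets in any number of variables on a local complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-th jet scheme} $J_n(X)$ of a complex variety $X$ parameterizes the
maps to $X$ from $\Spec\CC[t]/(t^{n+1})$. Its \emph{main component} is the
closure of the set of jets centered at smooth points. By a theorem of
Musta\c t\u a \cite{Mus01}, a local complete intersection variety has rational
singularities if and only if its jet schemes have no other components. Much less
is known about the singularities of the jet schemes themselves. If $X$ is
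singular, then so is every $J_n(X)$ by a result of Ishii \cite{Ish09}, and
de Fernex and Docampo \cite{dFD17} used Nash blow-ups to prove the same for the
main components. These singularities need not be rational, even when $X$ is a
hypersurface with rational singularities \cite[\S5]{Mus14}. On the other hand,
Ishii, Sannai and Watanabe \cite{ISW12} proved that they are rational for every
$n$ when $X\subset\Aff^N$ is defined by a very general form of degree $d$ with
$d^2\le N$.

One would like to have a condition on the singularities of $X$, with no
assumption of homogeneity or genericity, that has the same effect. A natural
place to look is the \emph{minimal exponent} $\me(X)$, which for a hypersurface
is the negative of the largest root of the reduced Bernstein--Sato polynomial
\cite{Sai94}. A hypersurface has rational singularities precisely when
$\me(X)>1$, and larger values measure how much better than rational they are. A
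singular hypersurface in a smooth $N$-fold has $\me(X)\le N/2$.

Our first result says that a value of the order of $\sqrt N$ controls all the
jet schemes at once.

\begin{theorem}\label{th:rational}
Let $X$ be an irreducible hypersurface in a smooth variety of dimension $N$. If
\[
\me(X)>4+\sqrt{2N},
\]
then $J_n(X)$ is a variety with rational singularities for every $n$.
\end{theorem}

The singularities of $X$ are not assumed to be isolated. The growth rate of the
bound is optimal: for arbitrarily large $N$ the conclusion fails for some
hypersurface with $\me(X)=N/\sqrt{N+1}$ (Example~\ref{ex:sharp}).

We deduce Theorem~\ref{th:rational} from a statement about jets in several
variables. Given a finite local $\CC$-algebra $A$, of length $\ell(A)$, let
$J_A(X)$ be the scheme of maps $\Spec A\to X$. Iterated jet schemes and the
truncated wedge schemes of \cite{Yue06} are of this form, and the problem of
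understanding their dimension and irreducibility was raised in
\cite[\S5]{Mus14}. The minimal exponent was extended to local complete
intersections in \cite{CDMO24}.

\begin{theorem}\label{th:irreducible}
Let $X$ be a local complete intersection variety of codimension $c\ge1$ in a
smooth variety of dimension $N$, and let $r\ge1$. Assume that
\begin{equation}\label{eq:hyp}
\me(X)>2(c+r-1)+\big(c(c+1)\cdots(c+r-1)\,N^{r-1}\big)^{1/r}.
\end{equation}
Then, for every finite local $\CC$-algebra $A$ of embedding dimension at most
$r$, the scheme $J_A(X)$ is a reduced and irreducible local complete intersection
of dimension $\ell(A)\dim X$.
\end{theorem}

The hypothesis involves neither the length of $A$ nor its equations. For the
cone over a smooth projective hypersurface of degree $d\ge2$ we have
$\me(X)=N/d$, and the inequality $\me(X)^r>N^{r-1}$ becomes the Tsen--Lang
inequality $N>d^r$. Musta\c t\u a showed that the $r$-fold iterated jet schemes
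of such a cone can all be of pure dimension only if $N\ge d^r$, and asked about
the converse \cite[\S5]{Mus14}. Theorem~\ref{th:irreducible} gives a converse of
the right order of magnitude for arbitrary singularities. It leaves open whether
the factor $r!$ that appears in \eqref{eq:hyp} for $c=1$ can be replaced by $1$,
and we do not claim that the dependence on $c$ is optimal.

Below the threshold, the minimal exponent still controls the jet schemes of low
order. Recall that $X$ has \emph{$k$-rational} singularities if and only if
$\me(X)>k+c$, the case $k=0$ being that of rational singularities
\cite[Theorem~1.1]{CDM24}.

\begin{theorem}\label{th:monotone}
Let $X$ be a local complete intersection variety of codimension $c\ge1$ in a
smooth variety $M$, with $\me(X)\ge c$. Then $J_n(X)\subset J_n(M)$ is a local
complete intersection of codimension $(n+1)c$ for every $n$, and
\[
\me(J_n(X))\ge\me(X).
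\]
In particular, if $X$ has $k$-rational singularities and $nc\le k$, then $J_n(X)$
has $(k-nc)$-rational singularities.
\end{theorem}

Thus the jet schemes of a $k$-rational hypersurface have rational singularities
up to order $k$, and in general no further (Example~\ref{ex:finite}), while they
do so in every order once $k\ge3+\sqrt{2N}$.

The proof of Theorem~\ref{th:irreducible} studies the $A$-module generated by the
tangent vectors to a component of $J_A(X)$. If the component lies over the
singular locus, we restrict this module to arcs and bound it using
Musta\c t\u a's formula for the log canonical threshold \cite{Mus02}. Classical
inequalities between multiplicities and lengths then show that the component has
too small a dimension to exist. Two of the ideas have antecedents for arcs: the
module structure on differentials is used in \cite{dFD20}, and the components of
contact loci are described through valuations in \cite{ELM04}.

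The case $r=2$ concerns wedges, which were introduced by Lejeune-Jalabert
\cite{LJ80} as a tool for the Nash problem, and whose deformations are a
motivation for \cite{dFD17}. Under the hypothesis of Theorem~\ref{th:rational},
every wedge on $X$, and every truncated wedge, lies in the closure of the set of
those centered at smooth points (Corollary~\ref{cor:wedges}).

\section{Proofs}

We work over $\CC$, and varieties are reduced and irreducible. For a finite local
$\CC$-algebra $A$, the scheme $J_A(X)$ is defined by
\[
J_A(X)(Z)=X(Z\times\Spec A).
\]
If $M$ is a smooth variety of dimension $N$, then $J_A(M)$ is a smooth variety of
dimension $N\ell(A)$. If $X\subset M$ is defined by $c$ equations, then
$J_A(X)\subset J_A(M)$ is defined by $c\,\ell(A)$ equations. We refer to
\cite[\S2]{Mus14} for these facts. By \cite{Mus02}, for every proper nonempty
closed subscheme $Z$ of a smooth variety $Y$ and every $a\ge1$ we have
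\begin{equation}\label{eq:mustata}
\dim J_{a-1}(Z)\le a\big(\dim Y-\lct(Y,Z)\big).
\end{equation}

For a nonzero function $h$ on a smooth variety $Y$, let $\me_p(h)$ be the minimal
exponent at a point $p$ where $h$ vanishes, and let $\me(h)$ be the minimum over
all such points. The value is $\infty$ at smooth points of the hypersurface. We
will use the following properties.
\begin{enumerate}
\item[(a)] The function $p\mapsto\me_p(h)$ is lower semicontinuous. If $S$ is a
smooth subvariety through $p$ and $h|_S\ne0$, then $\me_p(h|_S)\le\me_p(h)$. If
$h'(p)=0$, then $\me_p(h)\le\me_p(h'+\epsilon h)$ for all but finitely many
$\epsilon\in\CC$ \cite[Theorem~E and \S6]{MP20}.
\item[(b)] If $\fa=(a_1,\dots,a_s)$ is a proper nonzero ideal on $Y$, then the
function $\sum w_ia_i$ on $Y\times\Aff^s$ has minimal exponent $\lct(\fa)$
\cite{Mus22}.
\item[(c)] The minimal exponent is constant in a family of isolated hypersurface
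singularities with constant Milnor number \cite{Var82}.
\end{enumerate}

Our arguments are local on $X$. Let then $M$ be a smooth affine variety with
\'etale coordinates $x_1,\dots,x_N$, and let $X\subset M$ be a singular
subvariety of codimension $c$ whose ideal is generated by $f_1,\dots,f_c$. The
hypersurface $H\subset M\times\PP^{c-1}$ defined by $g=\sum y_if_i$ has singular
scheme
\[
\Sigma=\Big\{\,f_1=\dots=f_c=0,\quad
\sum_i y_i\frac{\partial f_i}{\partial x_j}=0\ \text{ for }1\le j\le N\,\Big\}.
\]
We set
\[
\theta:=\lct(M\times\PP^{c-1},\Sigma).
\]
By \cite[Theorem~1.1]{CDMO24}, $\me(X)$ is the minimal exponent of $g$ on
$M\times(\Aff^c\smallsetminus\{0\})$, or equivalently that of $H$.

The minimal exponent enters the proof of Theorem~\ref{th:irreducible} only
through the following auxiliary inequality. Related comparisons with thresholds
of Jacobian ideals are studied in \cite{CKM22,Kim20,Mus26}.

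\begin{lemma}\label{lem:theta}
We have $\me(X)\le\theta$.
\end{lemma}

\begin{proof}
Let $h$ be an equation of $H$ on an affine chart $Y$, let $p$ be a singular point
of $H$ with maximal ideal $\fm$, and let $\fj$ be the ideal generated by $h$ and
its partial derivatives. We need to show that $\me_p(h)\le\lct_p(\fj)$. Fix
$q\ge1$ and write $\fa=\fj+\fm^q=(a_1,\dots,a_s)$. By the subadditivity of log
canonical thresholds \cite{Mus02} we have $\lct(\fa)\le\lct_p(\fj)+(\dim Y)/q$,
so it suffices to prove that $\me_p(h)\le\lct(\fa)$.

Let $\pi\colon Y'\to Y$ be a log resolution of $\fm\fa$ that is an isomorphism
away from $p$, and write $\fm\fa\cdot\cO_{Y'}=\cO_{Y'}(-D)$ with
$D=\sum m_iD_i$. By the chain rule, the order of $h$ along any arc through $p$ is
at least the order of $\fm\fj$. Hence $\pi^*h$ is a section of $\cO_{Y'}(-D)$.

Let $h'=\sum b_ia_i$, where the $b_i$ are general linear combinations of
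generators of $\fm$, and write the divisor of $\pi^*(h'+\epsilon h)$ as
$D+H_\epsilon$. By Bertini's theorem, $H_0$ is smooth and transverse to all
intersections of components of $D$. Since $D$ is compact, the same is true for
$H_\epsilon$, near $D$, when $|\epsilon|$ is small. For these values of
$\epsilon$, the function $h'+\epsilon h$ has an isolated singularity at $p$. By
A'Campo's formula \cite{AC75}, its Milnor fiber has Euler characteristic
\[
\sum_i m_i\,\chi\Big(D_i\smallsetminus\big(H_\epsilon\cup\textstyle\bigcup_{j\ne i}D_j\big)\Big),
\]
which is independent of $\epsilon$ by Ehresmann's theorem. The Milnor number is
therefore constant, and (a) and (c) give $\me_p(h)\le\me_p(h')$.

Now $h'$ is the restriction of $\sum w_ia_i$ to the graph of $(b_1,\dots,b_s)$,
which passes through the point $(p,0)\in Y\times\Aff^s$. The singular points of
the hypersurface $\sum w_ia_i=0$ lie over $p$. By homogeneity in $w$ and
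semicontinuity, its minimal exponent is attained at $(p,0)$. Hence
$\me_p(h')\le\lct(\fa)$ by (a) and (b).
\end{proof}

Let $Z$ be an affine scheme of finite type and $F$ a field extension of $\CC$. An
$F$-point of $J_A(Z)$ is a $\CC$-algebra homomorphism
$\gamma\colon\cO(Z)\to A_F:=A\otimes_\CC F$. Every derivation
$\delta\in\Der_\CC(F)$ acts on $A_F$ through the second factor, and the
composition $\delta\gamma$ is a tangent vector at $\gamma$, that is, an element of
the $A_F$-module $\Der_\CC(\cO(Z),A_F)$. We denote by
\[
T_\gamma\subset\Der_\CC(\cO(Z),A_F)
\]
the $A_F$-submodule generated by all the vectors $\delta\gamma$. The full tangent
space can have dimension much larger than that of $J_A(Z)$, but this submodule
cannot.

\begin{lemma}\label{lem:tangent}
We have $\dim_FT_\gamma\le\dim J_A(Z)$.
\end{lemma}

\begin{proof}
Choose $\delta_1,\dots,\delta_s$ such that the $\delta_i\gamma$ generate
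$T_\gamma$. Composing the automorphisms $\exp(z_i\delta_i)$ of
$F[[z_1,\dots,z_s]]$ and restricting to $F$, we get a $\CC$-algebra homomorphism
$\tau\colon F\to F[[z]]$ such that $\tau(b)\equiv b+\sum z_i\delta_i(b)$ modulo
$(z)^2$.

Let $(e_j)$ be a basis of $A$, and let $S=F[[w_{ij}]]$. Consider the composition
\[
\cO(Z)\xrightarrow{\ \gamma\ }A\otimes F\xrightarrow{1\otimes\tau}
A\otimes F[[z]]\longrightarrow A\otimes S,
\]
where the last map is the continuous $A_F$-algebra homomorphism sending $z_i$ to
$\sum_je_jw_{ij}$. It defines an $F$-morphism $\Spec S\to J_A(Z)_F$ taking the
closed point to $\gamma$. Its differential sends $\partial/\partial w_{ij}$ to
$e_j\cdot\delta_i\gamma$, and thus has image $T_\gamma$. After setting some of
the variables $w_{ij}$ equal to zero, we may assume that the differential is an
isomorphism onto $T_\gamma$. The completed local ring of $J_A(Z)_F$ at $\gamma$
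then surjects onto a power series ring in $\dim_FT_\gamma$ variables, and the
lemma follows.
\end{proof}

Next, we need a way of passing from arcs to several variables. Let
$R=F[[t_1,\dots,t_r]]$. By a \emph{valuation ring over $R$} we mean a discrete
valuation ring $V$ of the fraction field of $R$ that dominates $R$, and we write
$u$ for a uniformizer. Given a submodule $E\subsetneq R^c$ of finite colength,
let $a_V(E)\ge1$ be the least integer $a$ such that $u^aV^c\subset EV$.

We recall some facts on reductions of modules from \cite[Chapter~16]{HS06}. Let
$S=\bigoplus S_k$ be the symmetric algebra of $R^c$, and let $E^k\subset S_k$ be
the $k$-th power of $E$. A submodule $E_0\subset E$ of finite colength is a
\emph{reduction} of $E$ if $E^{j+1}=E_0E^j$ for some $j$. This happens if and only
if $E_0V=EV$ for every valuation ring $V$ over $R$. Since $F$ is infinite, $E$
has a reduction generated by $c+r-1$ elements. The \emph{Buchsbaum--Rim
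multiplicity} $e(E)$ is defined by
\[
\ell(S_k/E^k)=\frac{e(E)}{(c+r-1)!}\,k^{c+r-1}+O(k^{c+r-2}).
\]
It is the usual multiplicity when $c=1$, and we set $e(R)=0$. If $E$ is generated
by $c+r-1$ elements, then $e(E)=\ell(R^c/E)$ because $R$ is Cohen--Macaulay
\cite{BR64}.

\begin{lemma}\label{lem:length}
Let $E\subsetneq R^c$ and $T\subset R^N$ be submodules of finite colength, with
$E$ generated by $c+r-1$ elements. Let $\lambda>0$, and assume that
\[
\ell_V(V^N/TV)\ge\lambda\,a_V(E)
\]
for every valuation ring $V$ over $R$. Then
\[
\lambda^r\,\ell(R^c/E)\le c(c+1)\cdots(c+r-1)\,N^{r-1}\,\ell(R^N/T).
\]
\end{lemma}

\begin{proof}
Let $P\subset R$ be the ideal generated by the determinants of all $N$-tuples of
elements of $T$. The order of $P$ in $V$ is $\ell_V(V^N/TV)$. In particular, $P$
is a proper ideal of finite colength. We compare both lengths in the statement
with $e(P)$.

Let $\fb_i\subset R$ be the ideal formed by the $i$-th coordinates of the
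elements of $T$ whose first $i-1$ coordinates vanish. We have
$\sum\ell(R/\fb_i)=\ell(R^N/T)$, and looking at triangular matrices we see that
$\fb_1\cdots\fb_N\subset P$. We apply, in this order, the Minkowski inequality of
Teissier and Rees--Sharp \cite{RS78}, convexity, and Lech's inequality
$e(\fb)\le r!\,\ell(R/\fb)$ \cite{Lec60}. This gives
\begin{equation}\label{eq:lech}
e(P)\le\Big(\sum_{i=1}^N e(\fb_i)^{1/r}\Big)^r
\le N^{r-1}\sum_{i=1}^Ne(\fb_i)\le r!\,N^{r-1}\,\ell(R^N/T).
\end{equation}

Let now $p,q$ be positive integers with $p/q\le\lambda$. For every $V$, writing
$a=a_V(E)$, we have
\[
P^qS_pV\subset u^{pa}S_pV\subset E^pV.
\]
Hence $E^p$ is a reduction of the submodule $Q=E^p+P^qS_p$ of the free module
$S_p$. The resulting equality $Q^{j+1}=E^pQ^j$ in $\Sym(S_p)$ also holds in $S$.
Choose $i$ such that $P^iS_{pj}\subset E^{pj}$. For all $k\ge j$ we get
\[
P^{qk+i}S_{pk}\subset P^iQ^k=E^{p(k-j)}P^iQ^j\subset E^{pk}.
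\]
Comparing colengths in $S_{pk}$ as $k\to\infty$, we obtain
\[
\frac{e(E)\,p^{c+r-1}}{(c+r-1)!}\le\frac{e(P)\,q^r}{r!}\cdot\frac{p^{c-1}}{(c-1)!}.
\]
We conclude by letting $p/q$ tend to $\lambda$ and using \eqref{eq:lech} and the
equality $e(E)=\ell(R^c/E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irreducible}]
It suffices to show that no irreducible component of $J_A(X)$ lies over the
singular locus of $X$. Indeed, $J_A(X)$ then contains as a dense open set the
smooth variety $J_A(X_{\rm reg})$, of dimension $(N-c)\ell(A)$. It is therefore
an irreducible local complete intersection, and it is reduced because it is
Cohen--Macaulay and generically reduced.

We may thus place ourselves in the local setting introduced above. Let
$\lambda:=\theta-2(c+r-1)$. By \eqref{eq:hyp} and Lemma~\ref{lem:theta}, we have
$\lambda>0$ and
\begin{equation}\label{eq:lambda}
\lambda^r>c(c+1)\cdots(c+r-1)\,N^{r-1}.
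\end{equation}

Suppose that $W$ is an irreducible component of $J_A(X)$ lying over the singular
locus. Let $F$ be its function field and $\gamma\colon\cO(X)\to A_F$ its generic
point. Choose a presentation of $A$ as a quotient of $\CC[[t_1,\dots,t_r]]$, so
that $A_F=R/I$ with $R=F[[t_1,\dots,t_r]]$. As $M$ is smooth, $\gamma$ lifts to a
$\CC$-algebra homomorphism $\widetilde\gamma\colon\cO(M)\to R$. Let
\[
\xi:=\big(\widetilde\gamma(x_1),\dots,\widetilde\gamma(x_N)\big)\in R^N,
\]
and let $\Phi\colon R^N\to R^c$ be the map with matrix
$\widetilde\gamma(\partial f_i/\partial x_j)$. Letting derivations of $F$ act on
the coefficients of power series, we define
\[
T:=IR^N+\sum_{\delta\in\Der_\CC(F)}R\cdot\delta\xi\ \subset R^N,
\qquad
E:=IR^c+\Phi(R^N)\ \subset R^c.
\]
Since $\gamma$ is centered at a singular point, $E\ne R^c$. Applying $\delta$ to
the equations $\gamma(f_i)=0$ shows that $\Phi(T)\subset IR^c$.

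We first bound the colength of $T$ from above. The $F$-linear map
$\Der_\CC(F)\to T/IR^N$ given by $\delta\mapsto\delta\xi$ is injective. In fact,
the derivation $\delta\gamma$ is determined by its values on the $x_j$, and the
field $F$ is generated by the coefficients of the elements in the image of
$\gamma$. Hence $\dim_F(T/IR^N)\ge\dim W\ge(N-c)\ell(A)$, that is,
\begin{equation}\label{eq:upper}
\ell(R^N/T)\le c\,\ell(A).
\end{equation}

Let $E_0\subset E$ be a reduction generated by $c+r-1$ elements. Lifting these
elements through $\Phi$ modulo $IR^c$, we find a submodule $L\subset R^N$,
generated by $c+r-1$ elements, such that $E_0\subset\Phi(L)+IR^c$. Let $T':=T+L$.
The map $\Phi$ induces a surjection from $T'/T$ to $(\Phi(L)+IR^c)/IR^c$, and
therefore
\[
\ell(T'/T)\ge c\,\ell(A)-\ell(R^c/E_0).
\]
Subtracting this from \eqref{eq:upper}, the length of $A$ cancels and we are left
with
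\begin{equation}\label{eq:cancel}
\ell(R^N/T')\le\ell(R^c/E_0).
\end{equation}

We claim that for every valuation ring $V$ over $R$ we have
\begin{equation}\label{eq:claim}
\ell_V(V^N/T'V)\ge\lambda\,a_V(E_0).
\end{equation}
Granting this, Lemma~\ref{lem:length} and \eqref{eq:cancel} give
\[
\lambda^r\,\ell(R^c/E_0)\le c(c+1)\cdots(c+r-1)\,N^{r-1}\,\ell(R^c/E_0),
\]
which contradicts \eqref{eq:lambda} because $E_0\ne R^c$.

To prove the claim, we may replace $V$ by its completion. As we are in
characteristic zero, we can then write $V=K[[u]]$ for a field $K$ containing $F$.
The map $\varphi\colon R\to V$ is given by a substitution
$t_k\mapsto\varphi_k\in uK[[u]]$. Let $a=a_V(E_0)=a_V(E)$ and $B=K[u]/(u^a)$.

By the theory of elementary divisors, there is a surjective linear form
$\eta=(\eta_1,\dots,\eta_c)\colon V^c\to V$ such that $\eta(EV)\subset u^aV$.
After rescaling $\eta$ and reordering the equations, we may assume that
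$\eta_1=1$. Since $IR^c\subset E$, we have $\varphi(I)\subset u^aV$, and hence
$\varphi\widetilde\gamma(f_i)\in u^aV$ for all $i$. Since $\Phi(R^N)\subset E$,
we also have
\[
\sum_i\eta_i\,\varphi\widetilde\gamma(\partial f_i/\partial x_j)\in u^aV
\quad\text{for all }j.
\]
This means that the pair $(\varphi\widetilde\gamma,\eta)$, reduced modulo $u^a$,
is a $K$-point $\beta$ of $J_{a-1}(\Sigma)$, lying over the affine chart $y_1=1$.
Using the coordinates $x_1,\dots,x_N,y_2,\dots,y_c$, we view $T_\beta$ as a
submodule of $B^N\oplus B^{c-1}$. By Lemma~\ref{lem:tangent} and
\eqref{eq:mustata},
\[
\dim_KT_\beta\le a(N+c-1-\theta).
\]

Every derivation $\delta$ of $F$ extends to $K$, and the chain rule gives the
identity
\[
\varphi(\delta\xi)=\delta\big(\varphi(\xi)\big)
-\sum_{k=1}^r\delta(\varphi_k)\,\varphi\Big(\frac{\partial\xi}{\partial t_k}\Big)
\]
in $V^N$. Modulo $u^a$, the first term on the right is the projection of
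$\delta\beta$ to $B^N$. It follows that the image of $T'V$ in $B^N$ is contained
in the sum of three $B$-modules: the projection of $T_\beta$, the module generated
by the $r$ vectors $\varphi(\partial\xi/\partial t_k)$, and the module generated
by the images of the $c+r-1$ generators of $L$. Its dimension over $K$ is thus at
most
\[
a(N+c-1-\theta)+ar+a(c+r-1)=a(N-\lambda).
\]
As $B^N$ has dimension $aN$, this proves \eqref{eq:claim}, and with it the
theorem.
\end{proof}

\begin{corollary}\label{cor:wedges}
Under the assumptions of Theorem~\ref{th:irreducible}, the following hold:
\begin{enumerate}
\item if $A$ has embedding dimension at most $r-1$, then $J_A(X)$ has rational
singularities;
\item the scheme of maps $\Spec\CC[[t_1,\dots,t_r]]\to X$ is reduced and
irreducible.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $J_A(X)$ is a local complete intersection variety, and its jet
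schemes $J_n(J_A(X))=J_{A[t]/(t^{n+1})}(X)$ are irreducible by
Theorem~\ref{th:irreducible}. We can thus apply \cite[Theorem~0.1]{Mus01}. The
scheme in the second statement is the inverse limit of the integral schemes
$J_A(X)$, for $A=\CC[[t_1,\dots,t_r]]/(t_1,\dots,t_r)^n$, along affine morphisms.
It is integral because a direct limit of domains is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rational}]
The hypersurface $X$ is reduced because $\me(X)>1$, and the hypothesis is
\eqref{eq:hyp} for $c=1$ and $r=2$. We apply Theorem~\ref{th:irreducible} and
Corollary~\ref{cor:wedges} with $A=\CC[t]/(t^{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monotone}]
We may assume that $X$ is singular and work in the local setting above. We have
$\lct(M,X)=\min\{\me(X),c\}=c$ \cite{CDMO24}. By \eqref{eq:mustata}, $J_n(X)$ is
then a complete intersection of codimension $(n+1)c$ in
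$J_n(M)=M\times\Aff^{nN}$. Write a jet as $x+x^{(1)}t+\dots+x^{(n)}t^n$, and let
$f^{(j)}$ be the coefficient of $t^j$ in the value of $f=(f_1,\dots,f_c)$ on it.
By \cite[Theorem~1.1]{CDMO24}, we need to show that the function
\[
G=\sum_{j=0}^n y^{(j)}\cdot f^{(j)},\qquad y^{(j)}\in\Aff^c,
\]
satisfies $\me_p(G)\ge\me(X)$ at every zero $p$ where the $y^{(j)}$ do not all
vanish.

Let $m$ be the largest index such that $y^{(m)}\ne0$ at $p$. The action of
$s\in\CC^*$ given by $x^{(j)}\mapsto s^jx^{(j)}$ and
$y^{(j)}\mapsto s^{m-j}y^{(j)}$ multiplies $G$ by $s^m$. By semicontinuity, we
may replace $p$ by its limit as $s\to0$. We can therefore assume that, at $p$, we
have $x^{(j)}=0$ for all $j>0$ and $y^{(j)}=0$ for all $j\ne m$.

We restrict $G$ to the smooth subvariety defined by $x^{(j)}=0$ and $y^{(j)}=0$
for all $j\notin\{0,m\}$. If $m=0$, the restriction is $g$, and (a) gives
$\me_p(G)\ge\me(X)$. If $m>0$, the restriction is
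\[
\sum_i y_i^{(0)}f_i+\sum_j x_j^{(m)}\Big(\sum_i y_i^{(m)}\frac{\partial f_i}{\partial x_j}\Big).
\]
This is the function associated in (b), with auxiliary variables $y^{(0)}$ and
$x^{(m)}$, to the inverse image of $\Sigma$ in
$M\times(\Aff^c\smallsetminus\{0\})$. Hence $\me_p(G)\ge\theta\ge\me(X)$ by (a),
(b) and Lemma~\ref{lem:theta}.

Finally, if $\me(X)>k+c$ and $nc\le k$, then $\me(J_n(X))>(k-nc)+(n+1)c$. Thus
$J_n(X)$ has rational singularities \cite{CDMO24}, and these are
$(k-nc)$-rational by \cite[Theorem~1.1]{CDM24}.
\end{proof}

\section{Numerical aspects}

In this section we compare our bounds with what happens on cones, and we give a
supply of singularities to which they apply. Excess dimension on cones is
detected by the following count, in the spirit of the one in \cite[\S5]{Mus14}.

\begin{proposition}\label{prop:count}
Let $X\subset\Aff^N$ be defined by a nonzero form of degree $d$. If $A$ has an
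ideal $\fb$ such that $N\,\ell(A/\fb)<\ell(A/\fb^d)$, then
$\dim J_A(X)>\ell(A)\dim X$.
\end{proposition}

\begin{proof}
The jets with all coordinates in $\fb$ form a linear subspace of $J_A(\Aff^N)$ of
codimension $N\,\ell(A/\fb)$. On this subspace the form takes values in $\fb^d$,
so its vanishing imposes at most $\ell(A)-\ell(A/\fb^d)$ conditions, and these
are satisfied by the zero jet. The total is less than $\ell(A)$.
\end{proof}

In the next two examples, $X\subset\Aff^N$ is the cone over a smooth projective
hypersurface of degree $d\ge2$, so that $\me(X)=N/d$.

\begin{example}\label{ex:sharp}
Let $r\ge2$ and $N=d^r-1$. Take
$A=\CC[t_1,\dots,t_r]/(t_1^{dq},\dots,t_r^{dq})$ and $\fb=(t_1,\dots,t_r)^q$. For
large $q$ we have
\[
N\,\ell(A/\fb)=N\binom{q+r-1}{r}<\binom{dq+r-1}{r}=\ell(A/\fb^d).
\]
Thus the conclusion of Theorem~\ref{th:irreducible} fails, while
\[
\me(X)^r=(1-d^{-r})\,N^{r-1}.
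\]
The exponent of $N$ in \eqref{eq:hyp} is therefore optimal, and for $c=1$ the
coefficient $r!$ cannot be replaced by a number less than $1$.

When $r=2$, we have $\me(X)=N/\sqrt{N+1}>1$. For $n=dq-1$, the scheme $J_n(X)$ is
a local complete intersection variety whose $n$-th jet scheme is reducible. By
\cite{Mus01}, its singularities are not rational.
\end{example}

\begin{example}\label{ex:finite}
Given $k\ge0$, let $d>\binom{k+2}{2}+1$ and $N=(k+1)d+1$. Then $X$ has
$k$-rational singularities. For $A=\CC[t,u]/(t^{k+2},u^d)$ and $\fb=(t,u)$ we
have
\[
\ell(A/\fb^d)=(k+2)d-\binom{k+2}{2}>N=N\,\ell(A/\fb).
\]
Hence $J_{d-1}(J_{k+1}(X))$ is reducible, and $J_{k+1}(X)$ does not have rational
singularities. So, for hypersurfaces, the range $n\le k$ in
Theorem~\ref{th:monotone} cannot be extended.
\end{example}

\begin{example}
Let $h$ be any nonzero polynomial in $m$ variables defining a hypersurface that
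is singular at the origin, and let $\alpha=\me_0(h)>0$. Consider the hypersurface
$X_s\subset\Aff^{sm}$ defined by the sum of $s$ copies of $h$ in separate sets of
variables. By Saito's Thom--Sebastiani theorem \cite{Sai94}, its minimal exponent
at the origin is $s\alpha$. Theorem~\ref{th:rational} applies near the origin as
soon as
\[
s\alpha>4+\sqrt{2sm}.
\]
More generally, the left side of \eqref{eq:hyp} grows linearly with $s$ and the
right side grows like $s^{1-1/r}$. Thus, for every $r$, all sufficiently large
$s$ have the following property: over a fixed neighborhood of the origin, the
schemes $J_A(X_s)$ have rational singularities for all $A$ of embedding dimension
at most $r$.
\end{example}

\end{document}
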